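\documentclass{elsarticle}
\journal{}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\it Proof:\/}}{\qed\par\medskip}

\newcommand{\floors}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceils}[1]{\left\lceil #1 \right\rceil}

\begin{document}
\begin{frontmatter}
\title{Optimal selection from restorable memory \\ with limited workspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finding the $k$-th smallest of $N$ distinct elements by
comparisons, with $S$ bits of workspace, when the input may be permuted
but must be put back in its original order. We determine the complexity
of this problem. For every $k \le \lceil N/2\rceil$, and every $S$ from a
constant number of words upwards, it is $\Theta(N \lg(2 + \lg_S k))$. The
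upper bound is deterministic and holds in the worst case, while the lower
bound also holds for randomized algorithms that may err. Thus, with $O(1)$
words, the median takes $\Theta(N \lg\lg N)$ time; the best published
deterministic bound was $O(N^{1+\varepsilon})$. Linear time is possible
exactly when $S = N^{\Omega(1)}$, whereas the published deterministic
linear-time algorithms use $\Theta(N)$ bits. The same tight trade-off holds
for a read-only input if the algorithm may borrow a catalytic tape, that is,
a memory with arbitrary contents that have to be restored. Our main tool is
a linear-time, in-place form of the Chernoff bound. We let the borrowed bits
choose a sample, and if the sample is unrepresentative we compress those
bits and work in the space that is released.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Consider an array holding $N$ elements of a totally ordered set. The
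\emph{rank} of an element in a set is the number of members of the set that
do not exceed it. The selection problem asks for the position of the
element of rank $k$, which we call the \emph{target}. By symmetry we take
$k \le \ceils{N/2}$. The elements are \emph{indivisible}: comparisons are
the only source of information about them.

Blum et al.~\cite{BFPRT73} showed that linear time suffices. Their algorithm
either rearranges the input or uses $\Theta(N)$ words of extra space, and
much work has gone into the case where the input has to be preserved and
the workspace is small. Elmasry, Juhl, Katajainen, and Satti~\cite{EJKS14}
obtained linear time for a read-only input with $\Theta(N)$ bits. They ended
their paper by pointing to the restore model, and by asking for the exact
complexity of selection in the various space-restricted models. We answer
this question for two models. In both, the algorithm has a workspace of $S$
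bits.
\begin{description}
\item[The restore model \cite{CMR18,KP94}.] The algorithm may swap elements
  of the array. When it halts, every element must be back in its original
  cell. Here we assume that the elements are distinct.
\item[The catalytic model \cite{BCKLS14}.] The array is read-only, and ties
  are broken by index. The algorithm also has random access to a
  \emph{tape} of bits. The initial contents of the tape are arbitrary,
  possibly chosen by an adversary who knows the input, and must be back in
  place when the algorithm halts.
\end{description}
Our main result (Theorem~\ref{thm:main}) is that in both models the time
complexity of selection is
\[
\Theta\bigl(N \lg (2 + \lg_S k)\bigr), \qquad\mbox{where } \lg_S k = (\lg k)/\lg S,
\]
for deterministic and randomized algorithms alike. Table~\ref{table:known}
compares this with the published deterministic bounds. The table includes
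read-only algorithms, since they are valid in both models.

\begin{table}[t]
\caption{\label{table:known}Deterministic bounds for finding the median of $N$
indivisible elements when the input has to be preserved. The last column
refers to the restore model and the catalytic model.}
\begin{center}
\begin{small}
\begin{tabular}{|c|l|c|}
\hline
\textbf{Workspace in bits} & \textbf{Published upper bound} & \textbf{This paper}\\
\hline
$\Theta(\lg N)$ & $O(N^{1+\varepsilon})$ \cite{MR96} & $\Theta(N\lg\lg N)$\\
$\Theta(\lg^2 N)$ & $O(N\lg^2 N)$ \cite{RR99} & $\Theta(N\lg\lg N)$\\
$\Theta(\lg^3 N)$ & $O(N\lg N/\lg\lg N)$ \cite{Fre87} & $\Theta(N\lg\lg N)$\\
$\Theta(N^{\varepsilon})$ & $O(N\lg^* N)$ \cite{Fre87} & $\Theta(N)$\\
$\Theta(N)$ & $O(N)$ \cite{EJKS14,KP94} & $\Theta(N)$\\
\hline
\end{tabular}
\end{small}
\end{center}
\end{table}

A small example shows how the algorithm works. Split the array into pairs,
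and let the $i$-th bit of the tape choose one element of the $i$-th pair.
Let $p$ be the median of the chosen elements. If the tape were random, $p$
would be an excellent approximation to the median of the array. Suppose
instead that one scan shows its rank to be $(1/2-\beta)N$. Then $N/4$ of
the chosen elements are at most $p$, but only $N/4-\beta N$ of the others
are. So, among the pairs that $p$ separates, the tape picks the smaller
element $\beta N$ more times than the larger one. This makes the tape partly
predictable from the input, and it can be compressed by $\Omega(\beta^2N)$
bits. We obtain either a good pivot or a large amount of memory, and the
worse the pivot, the more memory we get.

Arguments of this ``compress-or-random'' type are known in catalytic
computation (Section~\ref{subsec:cat}). The difficulty here is that we
cannot afford to lose more than a constant factor in time. The compression
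must run in place, in linear time, with $O(1)$ words. The released memory
can only be accessed one bit at a time, so even storing an index in it is
expensive. We develop the tools in Section~\ref{sec:tools}, discard all but
$N/\lg^2N$ elements in linear time in Section~\ref{sec:prune}, and complete
the algorithm in Section~\ref{sec:select}. Section~\ref{sec:lower} proves
the lower bound.

\section{Previous results}

We review the results closest to ours and indicate which ideas we take from
them.

\subsection{Deterministic selection from read-only memory}

Munro and Paterson~\cite{MP80} narrow down the candidates in several passes,
each of which builds a small summary by repeatedly thinning sorted
sequences. Frederickson~\cite{Fre87} replaced some of the sorting by the
computation of a few quantiles, and reached $O(N\lg^*N + N\lg_S N)$ time for
$S=\Omega(\lg^3N)$. Elmasry et al.~\cite{EJKS14} improved the first term to
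$N\lg^*(N/S)$ by keeping a compact description of the surviving candidates,
so that later passes can skip the others. All three ideas are used in
Section~\ref{sec:prune}. For smaller workspaces, see Munro and
Raman~\cite{MR96} and Raman and Ramnath~\cite{RR99}.

\subsection{Randomized selection}

Selection by sampling goes back to Floyd and Rivest~\cite{FR75}. Munro and
Raman~\cite{MR96} showed that a doubly logarithmic number of passes suffices
for a read-only input in random order. Chan~\cite{Cha10} obtained the same
for every input by randomization, and proved that the median of a read-only
array requires $\Omega(N\lg\lg_SN)$ expected time. Our algorithm attains
this bound without random bits. Our lower bound extends Chan's to both of
our models and to every rank. A bound of the same form is known for
oblivious algorithms on integers~\cite{BLP15}.

\subsection{The restore model}

Katajainen and Pasanen~\cite{KP94} gave a linear-time restoring selection
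algorithm for indivisible elements with $O(N)$ bits. Chan, Munro, and
Raman~\cite{CMR18} achieved linear time with $O(\lg N)$ words when the
elements are integers whose bits may be altered. Our lower bound shows that
their result does not extend to indivisible elements. They also proved that
the read-only lower bound for sorting persists for indivisible elements in
the restore model. Gaining workspace by compressing data in place is a
device also used by Franceschini et al.~\cite{FMP07}.

\subsection{Catalytic computation}
\label{subsec:cat}

The catalytic model is due to Buhrman et al.~\cite{BCKLS14}. The idea of
using the tape as a random string, and compressing it if it fails in this
role, appears in the work of Pyne~\cite{Pyn24} and Cook et al.~\cite{CLMP25},
among others. Marcussen et al.~\cite{MPR26} drive the compression by a
pessimistic estimator, which is close in spirit to our
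Theorem~\ref{thm:free}. These papers are concerned with space and allow
polynomial overheads in time. Fast catalytic algorithms are studied by
Morrison Orozco et al.~\cite{MSW26}. They also extend the sorting lower
bound of Borodin and Cook~\cite{BC82} to catalytic machines, using the fact
that computations with different tapes can never merge. We use the same fact
in Lemma~\ref{lem:touch}.

\section{Basic toolbox}
\label{sec:tools}

\subsection{The machine}

We use a random-access machine with words of $\Theta(\lg N)$ bits and the
usual arithmetic and bitwise operations. We assume throughout that $N$
exceeds a suitable constant and that $c_0\lg N\le S\le N$ for a suitable
constant $c_0$. A comparison, a swap, and an access to a single bit of the
tape each take unit time.

It is enough to design the algorithm for the catalytic model. This follows
from the familiar encoding of a bit in the order of two
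elements~\cite{Mun86}.

\begin{lemma}
\label{lem:simulate}
A catalytic selection algorithm with a tape of $\floors{N/2}$ bits can be run
in the restore model with a constant-factor slowdown and $O(1)$ more words.
\end{lemma}

\begin{proof}
For each $i$, let the virtual cells $2i-1$ and $2i$ contain the smaller and
the larger of the elements in the real cells $2i-1$ and $2i$. Let tape bit
$i$ be 1 if the real pair is in decreasing order. Swapping the pair flips
this bit and leaves the virtual array unchanged. Restoring the tape restores
the real array, and one comparison translates the answer to a real index.
\end{proof}

By \emph{scratch bits} we mean consecutive bits that may be overwritten at
will, at unit cost per bit. They lie either in the workspace or in a part of
the tape that has been released. Apart from the scratch bits mentioned in its
statement, every procedure below uses $O(1)$ words.

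We maintain two elements, the \emph{filters}, that enclose the target. The
elements between them, including the filters, are \emph{active}. We write
$n$ for their number and $r$ for the rank of the target among them. Both are
recomputed by a scan when the filters change.

An \emph{$E$-approximation} for rank $\rho$ is an element whose rank differs
from $\rho$ by at most $E$. To \emph{narrow with error $E\ge1$}, we find
$E$-approximations for the ranks $r-\ceils{E}$ and $r+\ceils{E}$ among the
active elements, and make them the new filters. If a rank is out of range,
the corresponding filter is kept. The target stays active, and at most
$2\ceils{E}+2E+1\le 7E$ active elements remain.

\subsection{Summaries}

The next lemma is the Munro--Paterson summary~\cite{MP80}; see
also~\cite{MRL98}. We include its short proof.

\begin{lemma}
\label{lem:mp}
Let $m\ge4$ and $d\ge1$. In one pass over a stream of at most $m$ elements we
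can build a summary that yields an $(m/d)$-approximation for any rank. It
stores $O(d\lg^2m)$ references to elements. Building it and answering a query
take $O(m\lg m)$ operations on references and $O(\lg m)$-bit integers.
\end{lemma}

\begin{proof}
Let $b=d\ceils{\lg m}$. Buffer $i$ holds up to $2b$ elements, each of weight
$2^i$, and the stream enters buffer 0. When buffer $i$ is full, we sort it,
move the elements in even positions to buffer $i+1$, and drop the rest. This
preserves the total weight. For any $x$, it changes the weight of the
elements not exceeding $x$ by at most $2^i$. It happens at most $m/(2b2^i)$
times for each of at most $\ceils{\lg m}$ buffers, so the total error is at
most $m/(2d)$. For rank $\rho$, we report the smallest stored element whose
weighted rank is at least $\rho$. This overshoots by less than its weight,
and every weight other than 1 is at most $m/b\le m/(2d)$.
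\end{proof}

When few elements are active, we need only a number of scratch bits that is
a small power of $n$. This is so even if $n$ is tiny compared with the length
of the array.

\begin{lemma}
\label{lem:finish}
Fix $\varepsilon>0$. If an array of length $L\le N$ has $n\le L/\lg^2L$ active
elements, the target can be found in $O(L)$ time with $n^\varepsilon$ scratch
bits.
\end{lemma}

\begin{proof}
If $n$ is below a constant depending on $\varepsilon$, we step through the
active elements in increasing order, using one scan for each. Otherwise, cut
the array into blocks of $\ceils{L/n^2}$ cells. Refer to an active element by
the number of its block and its position among the active elements of that
block. Such a reference has $O(\lg n)$ bits, and scanning the block turns it
into an index in $O(1+L/n^2)$ time.

Fix $d=\lceil n^{\varepsilon/2}\rceil$ and apply Lemma~\ref{lem:mp} to the
active elements. This takes $O(d\lg^3n)\le n^\varepsilon$ bits and
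\[
O\bigl(L+n\lg n\,(\lg n+L/n^2)\bigr)=O(L)
\]
time. As long as at least $d$ elements are active, narrowing divides their
number by at least $d/7$. After $O(1/\varepsilon)$ rounds fewer than $d$
remain, and then the summary is exact.
\end{proof}

\subsection{Compressing a bad sample}

Let $g=2^a$ with $2\le g\le L\le N$. Divide an array of length $L$ into
$m=\ceils{L/g}$ \emph{groups} of $g$ consecutive cells, filling the last group
with dummy cells. A \emph{seed} is a segment of $am$ bits of the tape, read as
numbers $s_1,\ldots,s_m\in\{0,\ldots,g-1\}$. Its \emph{sample} consists of
cell $s_i$ of group $i$, for every $i$.

Suppose that some of the real cells are \emph{marked}, and that we can decide
in constant time, without consulting the seed, whether a cell is marked. If
$t$ cells are marked, a random seed samples $t/g$ of them on average. By the
Chernoff bound, few seeds deviate much from this average, so those seeds have
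short descriptions. We compute such a description in place, using the range
variant of Duda's asymmetric numeral systems~\cite{Dud13}.

\begin{theorem}
\label{thm:free}
Suppose that $t\ge1$ cells are marked and that $X$ of them are sampled. Let
$D=|X-t/g|$ and $M=\max\{t/g,D\}$. In $O(L)$ time we can rewrite the seed so
that at least $D^2/(32M)-1$ of its bits become scratch bits. The seed can
later be restored in $O(L)$ time, given the marking and $O(1)$ saved words.
\end{theorem}

\begin{proof}
We may assume that $D^2>32M$. Let $\sigma=\pm1$ be the sign of $X-t/g$, and let
$\theta$ be the power of two with $D/(16M)<\theta\le D/(8M)$. In particular
$\theta\le1/8$. Let $t_i$ be the number of marked cells in group $i$, and let
$\chi_i(s)\in\{0,1\}$ indicate whether cell $s$ of that group is marked. Put
\[
u_i=\sigma\,(\chi_i(s_i)-t_i/g), \qquad \gamma_i=\theta u_i-\theta^2u_i^2 .
\]
Then $|u_i|\le1$, $\sum_i u_i=D$, and $\sum_i u_i^2\le X+t/g\le3M$. Therefore
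\[
\sum_i\gamma_i\ \ge\ \theta D-3\theta^2M\ \ge\ \theta D/2\ \ge\ D^2/(32M).
\]

\emph{Where to start.} The code must never become longer than the part of the
seed that has been read. In one scan, find the prefix of
$\gamma_1,\ldots,\gamma_m$, possibly empty, with the smallest sum. The sums
are computed exactly, as multiples of $\theta^2/g^2$. We leave that prefix of
the seed untouched and renumber the remaining groups $1,\ldots,m'$. Now the
sums $\Gamma_j=\gamma_1+\cdots+\gamma_j$ satisfy $\Gamma_j\ge0$ for all $j$,
and $\Gamma_{m'}\ge D^2/(32M)$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$,
\begin{equation}
\label{eq:gain}
\sum_{i\le j}\lg(1+\theta u_i)\ \ge\ \Gamma_j/\ln2\ \ge\ \Gamma_j .
\end{equation}

\emph{Encoding.} Give cell $s$ of group $i$ the frequency
\[
F_i(s)=g/\theta+\sigma\,(g\chi_i(s)-t_i).
\]
The frequencies of a group are positive integers with sum $R=g^2/\theta$, and
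$R/F_i(s_i)=g/(1+\theta u_i)$. Let $C_i(s)=\sum_{s'<s}F_i(s')$ and $Q=2m$. We
keep an integer $y$ with $QR\le y<2QR$, initially $y=QR$. It fits in $O(1)$
words. We also keep a stack of bits on the tape, which grows rightwards from
the first bit of $s_1$. For $i=1,\ldots,m'$ we do the following.
\begin{enumerate}
\item Read $s_i$. Scan group $i$ to compute $F=F_i(s_i)$ and $C=C_i(s_i)$.
\item While $y\ge2QF$, push $y\bmod2$ and replace $y$ by $\floors{y/2}$.
\item Replace $y$ by $R\floors{y/F}+C+(y\bmod F)$.
\end{enumerate}
After step 2 we have $QF\le y<2QF$. Hence step 3 brings $y$ back into
$[QR,2QR)$, and multiplies it by at most $(R/F)(1+1/Q)$. Let $\ell_j$ be the
height of the stack after $j$ groups. At that time,
\[
QR\ \le\ y\ \le\ QR\cdot2^{-\ell_j}\,(1+1/Q)^j\prod_{i\le j}\frac{g}{1+\theta u_i}.
\]
As $(1+1/Q)^j<2$, inequality~(\ref{eq:gain}) gives $\ell_j<aj+1-\Gamma_j$.
Thus $\ell_j\le aj$, and the stack only overwrites bits that have been read.
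At the end, more than $\Gamma_{m'}-1$ bits of the seed lie beyond the top of
the stack. These are the scratch bits. We save $y$, $\ell_{m'}$, $m'$,
$\sigma$, and $\theta$.

\emph{Decoding.} We undo the steps for $i=m',\ldots,1$. The number $s_i$ is the
unique $s$ with $C_i(s)\le y\bmod R<C_i(s)+F_i(s)$, and we find it by scanning
the group. Replacing $y$ by $F\floors{y/R}+(y\bmod R)-C$ undoes step 3. To undo
step 2, we pop a bit $b$ and replace $y$ by $2y+b$ as long as $y<QR$. This
stops at the right moment, because step 2 began with $y\ge QR$ and every value
it produced was less than $QR$. The stack now has height
$\ell_{i-1}\le a(i-1)$, so $s_i$ can be written back in its place.

Both directions take $O(g)$ time per group and $O(1)$ time per stack bit.
\end{proof}

\section{Pruning in linear time with $\Theta(\lg N)$ bits}
\label{sec:prune}

Our goal in this section is to reach $n\le N/\lg^2N$ in linear time. While
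many elements are active, Lemma~\ref{lem:mp} is too slow to be applied to all
of them. We therefore thin the stream first, using buffers that fit in a few
words. The next two lemmas concern an array of length $L$ with
$N^{1/3}\le L\le N$, so a word has $\Theta(\lg L)$ bits.

\begin{lemma}
\label{lem:fast}
Suppose that a stream lists $m\ge L/\lg^3L$ cells in increasing order of
index, where $m$ is known. Let $d$ be an integer with $2\le d\le\lg^{1/4}L$.
With $\lg^4L$ scratch bits, an $(m/d)$-approximation for a given rank $\rho$
in the stream can be found in $O(m\lg d)$ time, not counting the time to
produce the stream.
\end{lemma}

\begin{proof}
Let $h=\lceil\lg^{1/4}L\rceil$ and $b=48d$. We use twelve buffers, numbered
$0,\ldots,11$, each with room for $bh$ elements. An element in buffer $i$ has
weight $h^i$, and the stream enters buffer 0. When a buffer is full, its
elements of ranks $h,2h,\ldots,bh$ go to the next buffer and the others are
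dropped. Elements leaving buffer 11 have weight $h^{12}\ge\lg^3L$. They enter
the summary of Lemma~\ref{lem:mp} with parameter $4d$, which is kept in the
scratch bits and stores full indices.

To keep the twelve buffers small, cut the array into segments of
$\lceil\lg^8L\rceil$ cells, and discard the contents of these buffers whenever
the stream enters a new segment. They then hold $O(\sqrt{\lg L})$ offsets of
$O(\lg\lg L)$ bits each. These fit in $O(1)$ words, together with the working
arrays and the recursion stack of a linear-time selection
algorithm~\cite{BFPRT73}. Recursive splitting at medians processes a full
buffer in $O(bh\lg b)$ time, which is $O(m\lg d)$ in total. The summary
receives $m'\le m/\lg^3L$ elements. At $O(\lg L)$ time per operation it costs
$O(m)$ time, and it occupies $O(d\lg^3L)\le\lg^4L$ bits.

It remains to bound the error. For any $x$, consider the weight of the
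elements not exceeding $x$. Processing buffer $i$ changes it by less than
$h^{i+1}$, and this happens at most $m/(bh^{i+1})$ times. The twelve buffers
thus contribute at most $12m/b=m/(4d)$. The discarded weight is at most
$2bh^{12}=O(\lg^4L)$ per segment, and $O(L/\lg^4L)\le m/(8d)$ altogether. We
ask the summary for rank $\rho'=\min\{m',\lceil\rho/h^{12}\rceil\}$. Then
$|\rho'h^{12}-\rho|\le\max\{m/(8d),h^{12}\}=m/(8d)$, and the summary errs by at
most $m/(4d)$ in weight. These four errors add up to less than $m/d$.
\end{proof}

We can now use the memory that a bad pivot provides. In the following lemma,
a better pivot makes up for a smaller memory.

\begin{lemma}
\label{lem:dense}
Fix $c>0$, and let $1/\lg L\le\eta\le1$. Suppose that we know an
$(\eta L)$-approximation $p$ for rank $\rho$ in the array, and have
$c\,\eta^8L$ scratch bits. Then the element of rank $\rho$ can be found in
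$O(L)$ time.
\end{lemma}

\begin{proof}
Take that element as the target. Let $d=\max\{d_0,\lfloor\eta^{-1/4}\rfloor\}$,
where $d_0\ge49$ is a large constant depending on $c$. Then $d\le\lg^{1/4}L$
and $\eta\ge(2d)^{-4}$. We reserve $\sqrt L$ scratch bits for
Lemmas~\ref{lem:finish} and~\ref{lem:fast}, which leaves at least
$c(2d)^{-32}L/2$. The algorithm has four steps.
\begin{enumerate}
\item \emph{Reach $n=O(L/d)$.} If $d=d_0$, we take the minimum and the maximum
as filters. Otherwise $\eta\le d^{-4}$. By symmetry, assume that the target is
at least $p$, and take $p$ and the maximum as filters. Then $r\le\eta L+1$. If
$n\le10L/d$, this step is done.

If not, divide the active elements, in array order, into runs of $d$; the last
run may be shorter. The minima of the runs form a stream of length between
$10L/d^2$ and $2L/d$. Apply Lemma~\ref{lem:fast} to it, asking for rank
$\ceils{3L/d^2}$. The answer $q$ has rank between $L/d^2$ and $6L/d^2$ in the
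stream. Hence at least $L/d^2\ge r$ active elements are at most $q$, and $q$
can be the upper filter. Every element that remains active lies in a run whose
minimum is at most $q$, so $n\le6L/d$.

\item \emph{Reach $n\le\max\{L/d^{34},L/\lg^2L\}$.} Narrow repeatedly, applying
Lemma~\ref{lem:fast} with parameter $d$ to the active elements. A round costs
$O(L+n\lg d)=O(L)$ time and divides $n$ by at least $d/7\ge\sqrt d$. At most
68 rounds are needed.

\item \emph{Reach $n\le L/\lg^2L$.} If this does not hold yet, write down the
gaps between the indices of consecutive active elements in Elias's gamma
code~\cite{Eli75}, which uses at most $1+2\lg x$ bits for a gap $x$. By
concavity, the list has $O(n\lg(2L/n))=O(L(\lg d)/d^{34})$ bits. If $d_0$ is
large enough, there is room for two such lists. Now narrow repeatedly, using
Lemma~\ref{lem:fast} with parameter 14. In each round, read the active elements
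from the current list, and then write the list of the survivors. A round takes
$O(n\lg(2L/n))$ time and at least halves $n$, so all rounds together take
$O(L)$ time.

\item Apply Lemma~\ref{lem:finish} with $\varepsilon=1/2$.
\end{enumerate}
Each step takes $O(L)$ time.
\end{proof}

We apply this along a chain of nested samples of geometrically decreasing
size.

\begin{theorem}
\label{thm:prune}
With $O(1)$ words of workspace and a catalytic tape of $\floors{N/2}$ bits,
the number of active elements can be reduced to $N/\lg^2N$ in $O(N)$
worst-case time.
\end{theorem}

\begin{proof}
We show how to find an $(N/\lg^3N)$-approximation for any rank $\rho$. One
narrowing then proves the theorem.

Let $J=\floors{(\lg N)/5}$. Append fewer than $8^J\le N^{3/5}$ virtual
elements, larger than all real ones, so that $8^J$ divides the length. For the
rest of the proof, $N$ denotes the new length. If the answer is virtual, we
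replace it by the real maximum, whose rank is closer to $\rho$.

Let $A_0$ be the array. For $0\le j<J$, let $A_{j+1}$ be the sample of $A_j$
with groups of size 8, given by a seed of its own, which we call seed $j+1$.
The length of $A_j$ is $N_j=N/8^j\ge N^{1/3}$. The seeds occupy at most $3N/7$
bits in total, so they fit on the tape. The arrays $A_j$ are not stored. A cell
of $A_j$ is located in $O(j+1)$ time by following seeds $j,\ldots,1$.

Let $\phi=\rho/N$ and $\delta=1/\lg^4N$. Let $f_j(p)$ be the fraction of the
elements of $A_j$ that are at most $p$. For $j=J,\ldots,0$, we compute an
element $p$ of $A_j$ with
\begin{equation}
\label{eq:inv}
|f_j(p)-\phi|\le(J-j+1)\,\delta .
\end{equation}
The element of rank $\ceils{\phi N_j}$ in $A_j$ always
satisfies~(\ref{eq:inv}), since $1/N_j\le\delta$. For $j=J$ we find it by brute
force. As $N_J=O(N^{2/5})$, this takes $O(JN_J^2)=o(N)$ time.

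Suppose that $p$ has been computed for $j+1$. Compute
$\beta=|f_j(p)-f_{j+1}(p)|$ by scanning. If $\beta\le\delta$, we keep $p$.
Otherwise, mark the cells of $A_j$ whose elements are at most $p$, and apply
Theorem~\ref{thm:free} to seed $j+1$. We hold $p$ as an index into $A_j$, so
neither the marking nor $A_j$ depends on that seed. Here $D=\beta N_{j+1}$ and
$M\le N_{j+1}$, so we obtain at least
$\beta^2N_{j+1}/32-1\ge\beta^2N_j/300$ scratch bits.

Put $\eta=\min\{1,3\beta^{1/4}\}$. Since $\beta^{1/4}>1/\lg N$, we have
$\eta\ge1/\lg N_j$. The rank of $p$ in $A_j$ differs from $\ceils{\phi N_j}$ by
at most $(\beta+(J+1)\delta)N_j\le2\beta^{1/4}N_j$, and hence by at most
$\eta N_j$. Finally, $\beta^2\ge\eta^8/3^8$. Thus Lemma~\ref{lem:dense} applies
and finds the element of rank $\ceils{\phi N_j}$ in $A_j$. We restore seed
$j+1$ using the old marking, and let the element found be the new $p$.

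The step for $A_j$ takes $O((j+1)N_j)$ time, which sums to $O(N)$. For $j=0$,
inequality~(\ref{eq:inv}) gives the required approximation.
\end{proof}

\section{Selection with $\Theta(S)$ bits}
\label{sec:select}

After Theorem~\ref{thm:prune} has been applied, $n^{\Omega(1)}$ scratch bits
are enough to finish in linear time. The rest of the algorithm is a sequence
of phases. Each phase either reduces $n$ substantially or releases that many
bits. We use seeds for the input array with group sizes $16\le g\le N$. Such a
seed has at most $N/4+\lg N$ bits, so it fits on the tape. Scanning its sample
takes $O((N/g)\lg g)$ time, and $i$ scans find the $i$-th smallest sampled
active element.

The first phase makes $n$ polynomial in $k$.

\begin{lemma}
\label{lem:smallk}
There is a constant $c_1$ such that, if $n\le N/\lg^2N$, then in $O(N)$ time we
can either find the target or reduce $n$ to at most $c_1k^3$.
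\end{lemma}

\begin{proof}
Since $r\le k$, we may assume that $n>c_1r^3$. Let $g$ be the power of two with
$16r^2\le g<32r^2$. If at least $r$ active elements are sampled, make the
$r$-th smallest of them the upper filter. Otherwise keep the old filter. This
takes $O(r(N/g)\lg g)=O(N)$ time, and the target stays active. Now some number
$t$ of elements are active, and $X\le r$ of them are sampled.

If $t\le c_1r^3$, we are done. Otherwise, for $c_1$ large, we have $t/g\ge2r$.
Mark the active elements. In Theorem~\ref{thm:free} we then have $D\ge t/(2g)$
and $M=t/g$. Since $g<32t^{2/3}$, at least $t/(128g)-1\ge t^{1/4}$ bits are
released. We find the target by Lemma~\ref{lem:finish} and restore the seed.
\end{proof}

Each of the remaining phases reduces $\lg n$ by a constant factor.

\begin{lemma}
\label{lem:phase}
If $n\le N/\lg^2N$ and $n$ exceeds a suitable constant, then in $O(N)$ time we
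can either find the target or reduce the number of active elements to
$n^{31/32}$.
\end{lemma}

\begin{proof}
Let $g$ be the power of two with $n^{3/4}\le g<2n^{3/4}$. To \emph{test} an
active element $p$, mark the active elements not exceeding $p$. Count the
number $t$ of marked elements and the number $X$ of those that are sampled. The
test fails if $D=|X-t/g|>n^{3/16}$. In that case, since $t/g\le n^{1/4}$, we
have $D^2/M\ge n^{1/8}$. Theorem~\ref{thm:free} then releases at least
$n^{1/8}/32-1\ge n^{1/9}$ bits. We find the target by Lemma~\ref{lem:finish}
and restore the seed. So we may assume that every test succeeds.

First test the upper filter. This shows that the number $X_0$ of sampled
active elements is within $n^{3/16}$ of $n/g$. In particular,
$1\le X_0\le2n^{1/4}$. To approximate a rank $\rho\le n$, let $p$ be the $X$-th
smallest sampled active element, where $X=\min\{X_0,\ceils{\rho/g}\}$. Finding
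it takes $O(n^{1/4}(N/g)\lg g)=O(N)$ time. We have $|X-\rho/g|\le n^{3/16}+1$.
Testing $p$ shows that its rank $t$ among the active elements satisfies
\[
|t-\rho|\le g\,(2n^{3/16}+1)\le6n^{15/16}.
\]
Narrowing with this error leaves at most $42n^{15/16}\le n^{31/32}$ active
elements.
\end{proof}

Putting the pieces together gives the upper bound.

\begin{theorem}
\label{thm:upper}
With $S$ bits of workspace, the $k$-th smallest of $N$ elements can be found
deterministically in $O(N\lg(2+\lg_Sk))$ worst-case time, both in the restore
model and in the catalytic model with a tape of $\floors{N/2}$ bits.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:prune} and Lemma~\ref{lem:smallk}. Then apply
Lemma~\ref{lem:phase} until the target is found or $n\le S$. After $i$ phases
we have $\lg n\le(31/32)^i\lg(c_1k^3)$, so there are $O(\lg(2+\lg_Sk))$ phases.
Once $n\le S$, apply Lemma~\ref{lem:finish} with $\sqrt n\le S/2$ scratch bits
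taken from the workspace.

At most one seed is compressed at any time. Its marking is specified by at
most two indices, which we save until the seed has been restored. The
procedures are nested to constant depth, so all other variables fit in $O(1)$
words. Lemma~\ref{lem:simulate} transfers the algorithm to the restore model.
\end{proof}

\section{A matching lower bound}
\label{sec:lower}

For the lower bound we allow both resources at once. The algorithm may swap
elements, and it has a catalytic tape of any finite length. A \emph{step} is a
comparison, a swap, or an access to the tape. All other computation is free,
provided that the algorithm is in one of $2^S$ states between steps. The
algorithm may toss coins and may give a wrong answer. With probability 1 it
must halt with the array and the tape restored.

An \emph{arrangement} consists of a permutation of the ranks $1,\ldots,N$ in
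the array, together with the contents of the tape. We choose the initial
arrangement uniformly at random. We also fix in advance the coins to be used
at each step. For almost every choice of coins, the resulting deterministic
algorithm halts on, and restores, every arrangement. The next two lemmas
concern such an algorithm. An element is \emph{touched} in a step if it is
compared or swapped in that step.

The first lemma says that rearranging the input does not help the algorithm to
find elements of prescribed ranks.

\begin{lemma}
\label{lem:touch}
Let $\mathcal F$ be a family of $u$-element sets of ranks, and let $h\le N/2$.
For every $t$, the probability that all members of some set in $\mathcal F$ are
touched in steps $t+1,\ldots,t+h$ is at most $2^S|\mathcal F|\,(2h/N)^u$.
\end{lemma}

\begin{proof}
Suppose first that these steps are run from a fixed state and a uniformly
random arrangement. Reveal the tape, and reveal the rank of an element when it
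is first touched. Each new rank is uniform among those not yet revealed. The
touched ranks are therefore contained in a uniformly random set of $2h$ ranks.
So, for each state, the event occurs for at most a fraction
$|\mathcal F|(2h/N)^u$ of the arrangements.

In the real computation, different initial arrangements lead to different
pairs (state, arrangement) after $t$ steps. Otherwise the two computations
would end with the same arrangement, and one of them would not have been
restored. Summing over the $2^S$ states proves the lemma.
\end{proof}

For a positive integer $n<k$, let $I(n)=\{k-n+1,\ldots,k+n\}$. This is a set of
valid ranks, because $2k-1\le N$. We say that $I(n)$ is \emph{intact} at time
$t$ if none of the first $t$ steps compares two elements that both have rank
in $I(n)$. A \emph{round} consists of $H=\floors{N/100}$ steps.

We show that a round shrinks the intact interval by at most a fixed power.
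Like the lower bounds of Borodin et al.~\cite{BFMUW87} and Chan~\cite{Cha10},
the proof exploits the difficulty of comparing elements of nearby ranks in
small space. Such comparisons are rare, and they are not much more likely near
rank $k$ than a little further away.

\begin{lemma}
\label{lem:round}
Let $m\ge S$ and $n=m^{18}<k$. For every $t$, the probability that $I(n)$ is
intact at time $t$ but $I(m)$ is not intact at time $t+H$ is $O(1/m)$.
\end{lemma}

\begin{proof}
Consider the round formed by steps $t+1,\ldots,t+H$. For $0\le i<m^7$, let the
\emph{window} $W_i$ be $I(m)$ shifted upwards by $2mi$. The windows are
disjoint subsets of $I(n)$. A window is \emph{hit} if two of its elements are
compared with each other in the round. Let $\mathcal G$ be the event that
$I(n)$ is intact at time $t$ and that at most $n$ of its $2n$ elements are
touched in the round. By Lemma~\ref{lem:touch}, the probability that more than
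$n$ of them are touched is at most $2^S4^n50^{-n}\le2^{-n}$. It therefore
suffices to prove that $\Pr[\mathcal G\mbox{ and }W_0\mbox{ is hit}]=O(1/m)$.

\emph{Few windows are hit.} Cut the round into $m^5$ parts of at most
$N/(2m^5)$ steps each. Let $\mathcal F$ consist of the sets obtained by
choosing $m$ windows and two ranks in each. Then $|\mathcal F|\le(2m^9)^m$. By
Lemma~\ref{lem:touch}, a given part hits $m$ or more windows with probability
at most
\[
2^S(2m^9)^m\,m^{-10m}\le(4/m)^m .
\]
If no part does so, at most $m^6$ windows are hit. Hence
\begin{equation}
\label{eq:few}
\frac1{m^7}\sum_i\Pr[W_i\mbox{ is hit}]\ \le\ \frac1m+m^5(4/m)^m\ =\ O(1/m).
\end{equation}

\emph{The windows are hit with nearly equal probabilities.} We claim that, for
every $i$,
\begin{equation}
\label{eq:shift}
\Pr[\mathcal G\mbox{ and }W_0\mbox{ is hit}]\ \le\
\Pr[\mathcal G\mbox{ and }W_i\mbox{ is hit}]+O(1/m).
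\end{equation}
Averaging this over $i$ and using~(\ref{eq:few}) will complete the proof.

Name the elements by their initial cells. Condition on the initial tape, on the
set $V$ of elements with ranks in $I(n)$, and on the ranks of all other
elements. The order within $V$ is still uniformly random. If $I(n)$ is intact
at time $t$ for one such order, then it is intact for all of them, and the
first $t$ steps are the same for all of them. Assume that this is the case.

Run the round, revealing only the relative order of the elements of $V$ that
are touched in it. This determines the outcome of every comparison, and whether
$\mathcal G$ holds. If it holds, extend the touched part of $V$ to a set $V'$
of exactly $n$ elements by adding those with the smallest names, and reveal the
relative order of $V'$. The orders of $V$ that lead to the revealed information
are exactly those that induce the revealed order on $V'$. Consequently the
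ranks of $V'$ form a uniformly random $n$-element subset of $I(n)$.

Consider $2m$ consecutive ranks of $I(n)$ that are preceded by $a$ ranks of
$I(n)$. Let $Y_a$ be the number of elements of $V'$ that have one of these $2m$
ranks, and let $Z_a$ be the number that have smaller ranks. The elements of
$V'$ in this range occupy positions $Z_a+1,\ldots,Z_a+Y_a$ in the sorted order
of $V'$. Whether two of them were compared is thus a function of $(Y_a,Z_a)$,
and the function does not depend on $a$. The window $W_i$ has $a=n-m+2mi$. We
show that, over this range of $a$, the distributions of $(Y_a,Z_a)$ and
$(Y_{a+1},Z_{a+1})$ are at total variation distance $O(1/\sqrt n)$. This
implies~(\ref{eq:shift}), since $2mi/\sqrt n\le2/m$.

The distribution of $Y_a$ does not depend on $a$. Given that its value is $y$,
put $U=2n-2m$ and $K=n-y$. Then $Z_a$ has the hypergeometric distribution
\[
P_a(z)=\binom az\binom{U-a}{K-z}\Big/\binom UK ,
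\]
which counts the successes in $a$ draws without replacement. The ratio
$P_{a+1}(z)/P_a(z)$ is proportional to $(U-K-a+z)/(a+1-z)$, so it increases
with $z$. The total variation distance between $P_a$ and $P_{a+1}$ is therefore
the largest difference between their distribution functions. One more draw
raises the count by 0 or 1, so this difference is at most $\max_zP_a(z)$. We
have $a\ge n/2$, $U-a\ge n/2$, and $|K-U/2|\le m\le\sqrt U$. Stirling's formula
now gives
\[
P_a(z)=O\left(\frac{2^a}{\sqrt a}\cdot\frac{2^{U-a}}{\sqrt{U-a}}\cdot
\frac{\sqrt U}{2^U}\right)=O(1/\sqrt n),
\]
as required.
\end{proof}

\begin{theorem}
\label{thm:lower}
Suppose that a randomized algorithm with $S$ bits of workspace, which may swap
elements and use a catalytic tape of any length, finds the $k$-th smallest
element with probability at least $2/3$. Then its expected number of steps on a
uniformly random arrangement is $\Omega(N\lg(2+\lg_Sk))$.
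\end{theorem}

\begin{proof}
In its first $N/10$ steps the algorithm touches at most $N/5$ elements. Count
its answer as one more touched element, and reveal ranks as in
Lemma~\ref{lem:touch}. This shows that it halts correctly within these steps
with probability at most $1/5+1/N$. Hence it needs $\Omega(N)$ expected steps,
which proves the theorem for $k\le S^{18}$.

Otherwise, let $n_j=S^{18^j}$, and let $J\ge1$ be the largest index with
$n_J<k$. Then $J=\Omega(\lg(2+\lg_Sk))$. Fix the coins. The interval $I(n_J)$ is
intact at time 0. By $J$ applications of Lemma~\ref{lem:round}, the interval
$I(S)$ is intact at time $JH$, except with probability
$\sum_jO(1/n_j)=O(1/S)$.

If the algorithm halts while $I(S)$ is intact, it gives the same answer for
every order of the $2S$ elements with ranks in $I(S)$. That answer is correct
for at most a fraction $1/(2S)$ of these orders. So the probability of a
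correct answer within $JH$ steps is $O(1/S)$, and this remains true when we
average over the coins. The algorithm therefore takes more than $JH$ steps with
probability at least $2/3-O(1/S)\ge1/2$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give our main result.

\begin{theorem}
\label{thm:main}
There is a constant $c_0$ such that, for $c_0\lg N\le S\le N$ and
$1\le k\le\ceils{N/2}$, the time complexity of comparison-based selection with
$S$ bits of workspace is
\[
\Theta\bigl(N\lg(2+\lg_Sk)\bigr).
\]
This holds in the restore model for distinct elements, and in the catalytic
model for every tape length of at least $\floors{N/2}$. It holds both for
deterministic worst-case time and for the expected time of bounded-error
randomized algorithms.
\end{theorem}

\section{Conclusions}

We determined the time-space trade-off for selection, for every rank, in the
restore model and in the catalytic model. For this problem, memory that has to
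be given back is worth as much as a source of random bits, and no more. It
lets a deterministic algorithm with $O(1)$ words find the median in
$O(N\lg\lg N)$ time. No amount of it gives linear time unless the workspace
itself has $N^{\Omega(1)}$ bits.

Our results have three limitations. First, the algorithm relies on the
borrowed memory, so it gives no new upper bound for a read-only input without
a tape. It would be interesting to know how short the tape can be. Second, in
the restore model the upper bound assumes distinct elements, because a pair of
equal elements cannot store a bit. Third, the lower bound is for comparisons.
This restriction is necessary in the restore model~\cite{CMR18}, but for a
read-only array of integers the question of a superlinear lower bound for
unrestricted algorithms~\cite{BLP15} remains.

Theorem~\ref{thm:free} does not use the order of the elements. It applies
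whenever the failure of a sample is witnessed by a set that has a short
description and a fast membership test. It may therefore help to derandomize
other sampling algorithms without loss of time.

\end{document}
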